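\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\qed}{\penalty-20\null\hfill$\square$\par\medbreak}
\newenvironment{proof}{\par\medskip\noindent{\em Proof.} \rm}{\qed}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{{\rm Lip}_b}
\newcommand{\Cyl}{{\rm Cyl}}

\title{A direct proof of existence and stability for diffusions\\
with log-concave invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

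\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Ambrosio, Savar\'e and
Zambotti that every log-concave probability measure on a Hilbert space
carries a canonical reversible diffusion, whose law depends continuously
on the measure. Optimal transport, gradient flows and capacities are not
used. Instead, we differentiate the inequality which defines
log-concavity, and obtain an approximate integration by parts whose
constants depend only on two balls and their masses. This gives both the
closability and the convergence of the Dirichlet forms. The processes
converge in $C([0,+\infty[;H)$, for the norm topology of $H$ and from
every starting point.
\end{abstract}

\section{Introduction and main results}

In \cite{asz}, Ambrosio, Savar\'e and Zambotti associated a reversible
Markov process with an arbitrary log-concave probability measure $\gamma$
on a Hilbert space, and proved that weak convergence of the measures
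implies convergence in law of the processes. They obtained the transition
probabilities as Wasserstein gradient flows of the relative entropy, and
afterwards identified them with the semigroup of the form
$\int\|\nabla u\|^2\,d\gamma$.

In this paper we reach the same conclusions by working with the form from
the start. The obstacle is that $\gamma$ need not satisfy an integration
by parts formula in any direction. We show that it always satisfies an
\emph{approximate} one, which has a short proof and is uniform along
weakly convergent sequences. The rest is a compactness argument in path
space. We use that argument twice, first to construct the process and then
to prove its stability.

\subsection{The main results}

Let $H$ be a real separable Hilbert space, with scalar product
$\la\cdot,\cdot\ra$ and norm $\|\cdot\|$, and let $\gamma$ be a Borel
probability measure on $H$.

\begin{assumption}\label{logc}
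The measure $\gamma$ is log-concave: if $B,\,C\subset H$ are open and
$0<t<1$, then
\begin{equation}\label{bm}
\gamma\big((1-t)C+tB\big)\geq\gamma(C)^{1-t}\,\gamma(B)^t.
\end{equation}
\end{assumption}

We write $K$ for the support of $\gamma$, $A$ for the closed affine hull
of $K$, and $H^0$ for the closed linear span of $K-K$. Let $C^1_b(A)$ be
the space of bounded Fr\'echet differentiable functions on $A$ whose
gradient $\nabla u:A\to H^0$ is bounded and continuous, and set
\begin{equation}\label{form}
\cE(u,v):=\int\la\nabla u,\nabla v\ra\,d\gamma,
\qquad u,\,v\in C^1_b(A).
\end{equation}
The path space is $\Omega:=C([0,+\infty[;H)$, with locally uniform
convergence in the norm of $H$, and $(X_t)$ is its coordinate process.

\begin{theorem}[Existence]\label{main1}
Let $\gamma$ satisfy Assumption~\ref{logc}.
\begin{itemize}
\item[(a)] The form \eqref{form} is closable in $L^2(\gamma)$, and its
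closure is a symmetric Dirichlet form. Its semigroup $P_t$ sends
$L^\infty(\gamma)$ into the bounded Lipschitz functions on $K$, for every
$t>0$.
\item[(b)] There is exactly one Markov family $(\bbP_x:x\in K)$ with state
space $K$ such that $x\mapsto\E_x[f(X_t)]$ is the continuous version of
$P_tf$, for all $t>0$ and all bounded Borel $f$.
\item[(c)] Every $\bbP_x$ can be realized on $\Omega$, and
$x\mapsto\bbP_x$ is then weakly continuous. Moreover
$\E_x[\|X_t-x\|^2]\to0$ as $t\downarrow0$, for every $x\in K$.
\item[(d)] The measure $\gamma$ is reversible and invariant for this
family.
\end{itemize}
\end{theorem}

Now let $\gamma_n$ be log-concave probability measures converging weakly
to $\gamma$; the limit is automatically log-concave
(Lemma~\ref{closed}). Let $K_n$, $A_n$, $H_n$ be the sets $K$, $A$, $H^0$
relative to $\gamma_n$, and let $\pi_n$ be the orthogonal projection of
$H$ onto $H_n$. Each $H_n$ is given its own scalar product, subject to the
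hypothesis of \cite{asz}:

\begin{assumption}\label{norms}
For some $\kappa\geq1$ and all $n$, one has
$\kappa^{-1}\|h\|\leq\|h\|_{H_n}\leq\kappa\|h\|$ on $H_n$. In addition,
$\|\pi_nh\|_{H_n}\to\|h\|$ for every $h\in H$.
\end{assumption}

Denoting by $\nabla^{H_n}$ the gradient for this scalar product, we set
\begin{equation}\label{formn}
\cE^n(u,v):=\int\la\nabla^{H_n}u,\nabla^{H_n}v\ra_{H_n}\,d\gamma_n,
\qquad u,\,v\in C^1_b(A_n).
\end{equation}
This is the form \eqref{form} of $\gamma_n$ when $H$ carries the
equivalent Hilbert norm
\begin{equation}\label{renorm}
\|x\|_n^2:=\|\pi_nx\|_{H_n}^2+\|x-\pi_nx\|^2,
\end{equation}
so Theorem~\ref{main1} associates with it a family
$(\bbP^n_x:x\in K_n)$. The stationary laws are
$\bbP^n_{\gamma_n}:=\int\bbP^n_x\,d\gamma_n(x)$ and
$\bbP_\gamma:=\int\bbP_x\,d\gamma(x)$.

\begin{theorem}[Stability]\label{main2}
Let the log-concave measures $\gamma_n$ converge weakly to $\gamma$, and
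let Assumption~\ref{norms} hold. Then:
\begin{itemize}
\item[(a)] $\bbP^n_{x_n}\to\bbP_x$ weakly on $\Omega$, whenever
$x_n\in K_n$ and $x_n\to x\in K$;
\item[(b)] $\bbP^n_{\gamma_n}\to\bbP_\gamma$ weakly on $\Omega$.
\end{itemize}
\end{theorem}

Theorem~\ref{main1} contains \cite[Theorem~1.2]{asz}, and
Theorem~\ref{main2} contains the main result of that paper,
\cite[Theorem~1.5]{asz}. The latter asserts the convergence of the
finite-dimensional distributions, and that of the processes
$(\la X_\cdot,h_i\ra)_{i\leq m}$ on $[\eps,T]$ with $\eps>0$, or on
$[0,T]$ in the stationary case. All of these are continuous functions of
the path in $\Omega$. The other results of \cite{asz}, such as the entropy
estimates and the gradient flow description of the semigroup, are neither
used nor reproved here.

Both theorems rest on the following inequality
(Proposition~\ref{ibp}), in which $B_r(y)$ is the open ball and
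$\|\cdot\|_2$ is the norm of $L^2(\gamma)$:
\begin{equation}\label{key}
\left|\int\la\nabla u,y-y'\ra\,d\gamma\right|
\leq 3r\,\|\nabla u\|_2+\frac{2\Lambda\|y-y'\|}{r}\,\|u\|_2,
\qquad
\Lambda:=\log\frac1{\gamma(B_r(y))\,\gamma(B_r(y'))}.
\end{equation}
If $y,\,y'\in K$, then $r$ can be taken as small as we wish. For fixed
$r$, the constant $\Lambda$ is eventually bounded along any sequence
$\gamma_n\to\gamma$.

\subsection{Earlier proofs and a survey of the literature}

The proof in \cite{asz} passes through displacement convexity of the
entropy, error estimates for an implicit Euler scheme in Wasserstein
space, $\Gamma$-convergence, the identification of two semigroups, and the
theory of quasi-regular Dirichlet forms. Ambrosio, Gennaioli, Savar\'e and
Shaposhnikov \cite{agss} have recently pointed out a gap in its treatment
of closability, in \cite[Lemma~A.1]{asz}. They fill it, in the generality
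of Banach spaces, using $L^\infty$ bounds on optimal transport
interpolations and a dense class of vector fields with bounded divergence.

A second route goes through metric measure spaces. Building on the
stability of heat flows \cite{gms}, Suzuki \cite{suzuki} proved the
convergence of Brownian motions on ${\rm RCD}(K,\infty)$ spaces. When the
norms do not vary, this gives convergence for the norm topology, on
$[0,+\infty[$ in the stationary case and on $[\eps,+\infty[$ for fixed
starting points. This route also relies on the Wasserstein theory, and it
needs closability in order to identify the Cheeger energy with
\eqref{form}. We know of no earlier statement of Theorem~\ref{main2}(a)
which includes the initial time.

Several of our ingredients come from earlier work. Differentiating
\eqref{bm} at $t=0$, with $B$ a ball, is Bobkov's method \cite{bobkov} for
isoperimetric inequalities. There one adds the inequalities for a set and
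for its complement, and the first order drift terms cancel. We use two
balls with different centres, so that a derivative along $y-y'$ remains.
Moving mass towards a small ball centred in $K$ is also the geometric idea
of \cite{agss}, where it is done by an optimal plan. Passing to the limit
in the resolvent equation by means of Lipschitz bounds is the scheme of
Zambotti \cite{za} and of \cite[Section~7]{asz}, where exact integration
by parts formulae are used. The estimates of Section~\ref{smooth} are
classical. Their transfer to singular limits is in the spirit of
\cite{dpr}, and the Lyons--Zheng decomposition \cite{lz} already serves
for tightness in \cite{asz}. Our contribution is inequality \eqref{key},
together with the observation that it and these classical estimates
suffice for the whole result.

\subsection{Plan of the paper}

Section~\ref{notation} recalls some standard facts on weak convergence.
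Section~\ref{smooth} treats smooth potentials in finite dimension, and
isolates three estimates which do not depend on the dimension. We prove
\eqref{key} in Section~\ref{parts} and apply it to the forms in
Section~\ref{forms}. Section~\ref{process} contains the compactness
argument and the proofs of the two theorems. Three classical properties of
log-concave measures are collected in the Appendix.

\section{Notation and preliminary results}\label{notation}

\noindent{\bf Functions.}
We denote by $[f]$ the Lipschitz constant of $f$ for the norm of $H$, and
by $\Lip(J)$ the bounded Lipschitz functions on $J\subset H$. Such a
function extends to an element of $\Lip(H)$ with the same constant.
Elements of $C^1_b(A)$ are extended to $H$ by composition with the
orthogonal projection onto $A$, which does not change their gradient on
$A$. We call $\Cyl(\gamma)$ the space of functions
\begin{equation}\label{cyl}
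v(x)=\varphi(\la h_1,x\ra,\ldots,\la h_m,x\ra),
\qquad \varphi\in C^\infty_b(\R^m),\quad h_1,\ldots,h_m\in H^0.
\end{equation}
We fix an orthonormal basis of $H$, and let $\Pi_k$ be the orthogonal
projection onto the span of its first $k$ vectors (the identity if
$k\geq\dim H$).

\medskip\noindent{\bf Convergence on varying supports.}
Let $\gamma_n\to\gamma$ weakly. Then
\begin{equation}\label{balls}
\liminf_{n\to\infty}\gamma_n(B_r(x))\geq\gamma(B_r(x))>0
\qquad\forall x\in K,\ r>0,
\end{equation}
so every $x\in K$ is a limit of points $x_n\in K_n$. Given Borel functions
$g_n:K_n\to\R$ and $g:K\to\R$, we say that $g_n\to g$ \emph{continuously}
if the $g_n$ are uniformly bounded and $g_n(x_n)\to g(x)$ whenever
$K_n\ni x_n\to x\in K$. By Skorokhod's theorem, weakly convergent laws on
a Polish space are the laws of almost surely convergent random variables.
Hence
\begin{equation}\label{cont}
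g_n\to g\ \text{ continuously}\quad\Longrightarrow\quad
\int g_n\,d\gamma_n\to\int g\,d\gamma.
\end{equation}

\medskip\noindent{\bf Laws on path space.}
The topology of $\Omega$ is given by the complete metric
\[
d(\omega,\omega'):=\sup_{t\geq0}\,
\min\{e^{-t},\|\omega_t-\omega'_t\|\}\leq1.
\]
For two laws $Q,\,Q'$ on $\Omega$, let $\beta(Q,Q')$ be the supremum of
$\int F\,dQ-\int F\,dQ'$ over all $F$ which are $1$-Lipschitz for $d$.
This is a complete metric for weak convergence \cite[Chapter~11]{dudley},
and $\beta(Q,Q')\leq\E[d(X,Y)]$ if $X$, $Y$ have laws $Q$, $Q'$. By
Prokhorov's theorem, tightness is the same as total boundedness for
$\beta$. This gives the following criterion.
\begin{itemize}
\item[(T)] A sequence $(Q_n)$ is tight if for every $\eps>0$ there is a
tight sequence $(Q'_n)$ with $\limsup_n\beta(Q_n,Q'_n)\leq\eps$.
\end{itemize}
We also need Kolmogorov's estimate (see \cite[Theorem~I.2.1]{ry} and its
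proof). If a continuous real process satisfies
$\|Z_t-Z_s\|_{L^4}\leq M|t-s|^{1/2}$, then
\begin{equation}\label{kolm}
\E\left[\sup_{0\leq s<t\leq T}\frac{|Z_t-Z_s|}{|t-s|^{1/8}}\right]
\leq c_T\,M,
\end{equation}
where $c_T$ depends only on $T$.

\medskip\noindent{\bf Markov families.}
Let $(\bbP_x:x\in K)$ be a Borel family of laws on $\Omega$, and put
$p_tf(x):=\E_x[f(X_t)]$. It is a Markov family with state space $K$ if,
under $\bbP_x$, the path starts at $x$, stays in $K$, and satisfies
\begin{equation}\label{markov}
\E_x[G\,f(X_{s+t})]=\E_x[G\,p_tf(X_s)],\qquad s,\,t\geq0.
\end{equation}
By the monotone class theorem it is enough to consider $f\in\Lip(H)$, and
$G$ a bounded continuous function of finitely many $X_{s_i}$ with
$s_i\leq s$.

\section{From the Langevin equation to regular families}\label{smooth}

In this section $\gamma=e^{-V}dx$ is a probability measure on a
finite-dimensional subspace of $H$, which we identify with $\R^k$, and $V$
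is smooth and convex with bounded Hessian. Let $\bbP_x$ be the law of the
solution of
\begin{equation}\label{sde}
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dW_t,\qquad X_0=x.
\end{equation}
We take for granted the following textbook facts on this equation with
smooth Lipschitz drift; see \cite[Chapters~1 and~3]{bgl}. The laws
$\bbP_x$ form a Markov family, reversible with respect to $\gamma$. Its
transition semigroup is, in $L^2(\gamma)$, the semigroup of the closure of
\eqref{form}. If $f\in C_b^\infty(\R^k)$, then $p_tf$ is a smooth solution
of $\partial_tu=\cL u$, where $\cL:=\Delta-\la\nabla V,\nabla\ra$.

\begin{proposition}[Dimension-free estimates]\label{model}
The following properties hold with $M=2$.
\begin{itemize}
\item[\rm(R1)] For $x,\,y\in K$ there is a coupling $(X,Y)$ of $\bbP_x$
and $\bbP_y$ such that $\sup_t\|X_t-Y_t\|\leq M\|x-y\|$ almost surely.
\item[\rm(R2)] $\|f(X_t)-f(X_s)\|_{L^4(\bbP_\gamma)}\leq M[f]\,|t-s|^{1/2}$
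for all Lipschitz $f:H\to\R$ and $s,\,t\geq0$.
\item[\rm(R3)] $|p_tf(x)-p_tf(y)|\leq Mt^{-1/2}\|x-y\|\,\sup|f|$ for all
$f\in\Lip(H)$, $t>0$ and $x,\,y\in K$.
\end{itemize}
\end{proposition}
\begin{proof}
Solve \eqref{sde} from $x$ and from $y$ with the same Brownian motion. By
convexity,
\[
\frac d{dt}\|X_t-Y_t\|^2=-2\la\nabla V(X_t)-\nabla V(Y_t),X_t-Y_t\ra\leq0.
\]
This gives (R1) with constant $1$, and therefore also
$\|\nabla p_sg\|\leq p_s(\|\nabla g\|)$ for $g\in C^1_b(\R^k)$.

By truncation and mollification, we may assume $f\in C_b^\infty(\R^k)$ in
(R2) and (R3). By stationarity, we may take $s=0$ in (R2). Following
\cite{lz}, consider
\[
N(X):=f(X_t)-f(X_0)-\int_0^t\cL f(X_\tau)\,d\tau
=\sqrt2\int_0^t\la\nabla f(X_\tau),dW_\tau\ra.
\]
It\^o's formula gives $\E_\gamma[N(X)^4]\leq12[f]^4t^2$. Under
$\bbP_\gamma$ the reversed path $\hat X_\tau:=X_{t-\tau}$ has the same law
as $X$ on $[0,t]$. Since $2(f(X_t)-f(X_0))=N(X)-N(\hat X)$, we obtain
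(R2).

Finally, (R3) follows from the reverse Poincar\'e inequality
\cite[Section~4.7]{bgl}. Indeed, the It\^o isometry for the martingale
$s\mapsto p_{t-s}f(X_s)$ and the gradient bound above give
\[
\sup f^2\geq p_t(f^2)-(p_tf)^2
=2\int_0^tp_s\big(\|\nabla p_{t-s}f\|^2\big)\,ds
\geq2t\,\|\nabla p_tf\|^2.
\]
\end{proof}

These estimates involve neither $V$ nor the dimension, so we can turn them
into a definition for an arbitrary log-concave $\gamma$.

\begin{definition}[Regular families]\label{regular}
Consider a Dirichlet form in $L^2(\gamma)$ whose semigroup satisfies
$P_t1=1$. An $M$-regular family for this form is a Markov family
$(\bbP_x:x\in K)$ of laws on $\Omega$ which satisfies {\rm(R1)--(R3)}, and
such that $p_tf=P_tf$ $\gamma$-a.e.\ for all $f\in\Lip(H)$ and $t\geq0$.
\end{definition}

For such a family, $X_t$ has law $\gamma$ under $\bbP_\gamma$, because
$P_t$ is symmetric and $P_t1=1$. Moreover, (R1) gives
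\begin{equation}\label{lip}
\beta(\bbP_x,\bbP_y)\leq M\|x-y\|,\qquad [p_tf]\leq M[f].
\end{equation}
\emph{A form has at most one regular family.} Indeed, a continuous
function on $K$ is determined by its class in $L^2(\gamma)$, so the form
determines $p_tf$ at every point. Then \eqref{markov} determines the
finite-dimensional distributions.

\section{Approximate integration by parts}\label{parts}

From now on $\gamma$ is any log-concave probability measure on $H$. Its
moments are finite, by Lemma~\ref{moments}.

\begin{lemma}[First variation of \eqref{bm}]\label{variation}
Let $B=B_r(y)$ be a ball with $\gamma(B)>0$, and let $u\in C^1_b(H)$ be
nonnegative. Then
\begin{equation}\label{onesided}
\int\la\nabla u(z),y-z\ra\,d\gamma(z)\leq
r\int\|\nabla u\|\,d\gamma+\log\frac1{\gamma(B)}\int u\,d\gamma.
\end{equation}
\end{lemma}
\begin{proof}
For $0<t<1/2$ define
\[
u_t(z):=\sup_{b\in B}\,u\Big(\frac{z-tb}{1-t}\Big)
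=\sup_{b\in B}\,u\Big(z+\frac t{1-t}(z-b)\Big).
\]
For every $a>0$ we have $\{u_t>a\}=(1-t)\{u>a\}+tB$, so \eqref{bm} yields
\[
\gamma(u_t>a)\geq\gamma(u>a)^{1-t}\,\gamma(B)^t
\geq\gamma(u>a)\,\gamma(B)^t.
\]
Integrating in $a$, we get $\int u_t\,d\gamma\geq\gamma(B)^t\int u\,d\gamma$,
that is,
\[
\int\frac{u_t-u}t\,d\gamma\geq\frac{\gamma(B)^t-1}t\int u\,d\gamma.
\]
Since $u$ is Fr\'echet differentiable and $B$ is bounded, as
$t\downarrow0$ the integrand on the left tends to
\[
\sup_{b\in B}\,\la\nabla u(z),z-b\ra
=\la\nabla u(z),z-y\ra+r\|\nabla u(z)\|.
\]
Its absolute value is at most $2[u](\|z-y\|+r)$, so dominated convergence
gives \eqref{onesided}.
\end{proof}

\begin{proposition}[Approximate integration by parts]\label{ibp}
Let $y,\,y'\in H$ and $r>0$ be such that $B_r(y)$ and $B_r(y')$ have
positive measure. Then \eqref{key} holds for all $u\in C^1_b(H)$, and in
particular for all $u\in C^1_b(A)$.
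\end{proposition}
\begin{proof}
Set $h:=y-y'$, take $a>\|h\|\,\|u\|_2/r$, and let $w:=a\tanh(u/a)$. Then
$|w|\leq a$ and $\|\nabla w\|\leq\|\nabla u\|$. We apply \eqref{onesided}
to $a+w$ with centre $y$, and to $a-w$ with centre $y'$. In the sum of the
two inequalities the terms $\la\nabla w(z),z\ra$ cancel, and we are left
with
\[
\int\la\nabla w,h\ra\,d\gamma\leq2r\|\nabla u\|_2+2a\Lambda.
\]
On the other hand $\nabla u-\nabla w=\tanh^2(u/a)\,\nabla u$ and
$\tanh^2s\leq|s|$, so that
\[
\int\la\nabla u-\nabla w,h\ra\,d\gamma
\leq\frac{\|h\|}a\,\|u\|_2\,\|\nabla u\|_2\leq r\|\nabla u\|_2.
\]
We add these two estimates and let $a\downarrow\|h\|\,\|u\|_2/r$. The same
argument applies to $-u$.
\end{proof}

\section{Closability and convergence of the forms}\label{forms}

\begin{lemma}[Closability]\label{closable}
The operator $\nabla:C^1_b(A)\to L^2(\gamma;H^0)$ is closable in
$L^2(\gamma)$, and the closure of \eqref{form} is a symmetric Dirichlet
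form with $P_t1=1$.
\end{lemma}
\begin{proof}
Let $u_k\to0$ and $\nabla u_k\to G$ in $L^2$. If $\psi\in C^1_b(A)$, then
$\psi u_k\to0$ and $\nabla(\psi u_k)\to\psi G$ in $L^2$. For
$y,\,y'\in K$, inequality \eqref{key} applied to $\psi u_k$ gives in the
limit
\[
\left|\int\psi\,\la G,y-y'\ra\,d\gamma\right|\leq3r\|\psi G\|_2
\qquad\forall r>0.
\]
Hence the integral vanishes. Since $C^1_b(A)$ is dense in $L^2(\gamma)$,
we get $\la G,y-y'\ra=0$ almost everywhere. Countably many vectors $y-y'$
span a dense subspace of $H^0$, so $G=0$.

By the chain rule, $\cE(\theta\circ u,\theta\circ u)\leq\cE(u,u)$ for all
smooth $\theta$ with $|\theta'|\leq1$. The closure is therefore a
Dirichlet form \cite[Proposition~I.4.10]{mr}. Finally $P_t1=1$, because
$\cE(1,1)=0$.
\end{proof}

\begin{remark}{\rm
One cannot replace \eqref{key} by a bound of the type $C\|u\|_2$ alone.
The proof above would then show that the single derivative along $y-y'$ is
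closable, and \cite[Section~4]{agss} gives a log-concave measure for which
no directional form is closable.}
\end{remark}

We denote by $D$ the closure of $\nabla$, and by $W(\gamma)$ its domain,
which is a Hilbert space for the graph norm. By continuity, \eqref{key}
holds for $u\in W(\gamma)$, and so does the product rule
$D(\psi u)=\psi Du+u\nabla\psi$ with $\psi\in C^1_b(A)$.

\begin{lemma}[Lipschitz and cylindrical functions]\label{core}
Every $u\in\Lip(K)$ belongs to $W(\gamma)$ and satisfies
$\|Du\|_2\leq[u]$. The space $\Cyl(\gamma)$ is dense in $W(\gamma)$.
\end{lemma}
\begin{proof}
Extend $u$ to $H$. Write $A=z_0+H^0$ with $z_0\perp H^0$, and let $(e_i)$
be an orthonormal basis of $H^0$. Mollify
$s\mapsto u(z_0+\sum_{i\leq m}s_ie_i)$ at scale $1/m$, and evaluate the
result at $s_i=\la e_i,x\ra$; the sum stops at $\dim H^0$ if this is less
than $m$. We obtain $v_m\in\Cyl(\gamma)$ with $\|\nabla v_m\|\leq[u]$,
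converging to $u$ boundedly and pointwise on $A$. A subsequence converges
weakly in $W(\gamma)$, necessarily to $u$. Thus $\|Du\|_2\leq[u]$, and $u$
lies in the weak closure of the subspace $\Cyl(\gamma)$, which is also its
strong closure. This applies in particular to all $u\in C^1_b(A)$, and
density follows.
\end{proof}

We now place ourselves under the hypotheses of Theorem~\ref{main2}. Let
$D_n$ be the closed gradient of $\gamma_n$ \emph{for the scalar product of
$H$}; it takes values in $H_n$. The ratio between $\cE^n(u,u)$ and
$\int\|D_nu\|^2\,d\gamma_n$ lies between $\kappa^{-2}$ and $\kappa^2$.
Hence the closure of $\cE^n$ has domain $W(\gamma_n)$, and by the
definition of a gradient
\begin{equation}\label{mixed}
\cE^n(u,v)=\int\la D_nu,\nabla^{H_n}v\ra\,d\gamma_n,
\qquad u\in W(\gamma_n),\quad v\in C^1_b(A_n).
\end{equation}

\begin{proposition}[Convergence of the forms]\label{convforms}
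Let $u_n\in\Lip(K_n)$ converge continuously to $u\in\Lip(K)$, with
$L:=\sup_n[u_n]<\infty$. Then:
\begin{itemize}
\item[(i)] $\int\la D_nu_n,h\ra\,d\gamma_n\to\int\la Du,h\ra\,d\gamma$ for
all $h\in H^0$;
\item[(ii)] for every $v\in\Cyl(\gamma)$ there are $v_n\in C^1_b(A_n)$,
converging continuously to $v$, such that $\cE^n(u_n,v_n)\to\cE(u,v)$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) By Lemma~\ref{core}, the integrals on the left are linear functionals
of $h$ of norm at most $L$. So it suffices to consider $h=y-y'$ with
$y,\,y'\in K$. Such an $h$ is a limit of vectors of $K_n-K_n\subset H_n$,
whence $\pi_nh\to h$. For $w\in\Cyl(\gamma)$ we have $D_nw=\pi_n\nabla w$
and $Dw=\nabla w$, and therefore
\[
\int\la D_nw,h\ra\,d\gamma_n=\int\la\nabla w,\pi_nh\ra\,d\gamma_n
\to\int\la Dw,h\ra\,d\gamma.
\]
Fix $r>0$ and apply \eqref{key}, for the measure $\gamma_n$, to $u_n-w$.
By \eqref{balls} and \eqref{cont},
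\[
\limsup_{n\to\infty}
\left|\int\la D_nu_n,h\ra\,d\gamma_n-\int\la Dw,h\ra\,d\gamma\right|
\leq3r\,(L+\|Dw\|_2)+\frac{2\Lambda\|h\|}r\,\|u-w\|_2,
\]
where $\Lambda$ and the norms on the right refer to $\gamma$. We let
$w\to u$ in $W(\gamma)$, as Lemma~\ref{core} allows, and then
$r\downarrow0$.

\smallskip
(ii) Write $v=\varphi\circ\ell$ with $\ell(x):=(\la h_i,x\ra)_{i\leq m}$,
as in \eqref{cyl}. Define $h_i^n\in H_n$ by
\[
\la h_i^n,x\ra=\la\pi_nh_i,\pi_nx\ra_{H_n}\qquad\forall x\in H.
\]
Assumption~\ref{norms} gives $\|h_i^n\|\leq\kappa^2\|h_i\|$ and, by
polarization, $h_i^n\to h_i$ weakly in $H$. Hence the maps
$\ell_n(x):=(\la h_i^n,x\ra)_{i\leq m}$ are equi-Lipschitz, and
$\ell_n(x_n)\to\ell(x)$ whenever $x_n\to x$. We take
$v_n:=\varphi\circ\ell_n$, so that
$\nabla^{H_n}v_n=\sum_i\partial_i\varphi(\ell_n)\,\pi_nh_i$. Since
$D_nu_n$ takes values in $H_n$, formula \eqref{mixed} and the product rule
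give
\begin{align*}
\cE^n(u_n,v_n)
&=\sum_i\int\partial_i\varphi(\ell_n)\,\la D_nu_n,h_i\ra\,d\gamma_n\\
&=\sum_i\int\big\la D_n\big(u_n\,\partial_i\varphi(\ell_n)\big),h_i\big\ra
\,d\gamma_n
-\sum_{i,j}\la h_j^n,h_i\ra\int u_n\,\partial_{ij}\varphi(\ell_n)\,d\gamma_n.
\end{align*}
The same identity holds for $\cE(u,v)$ with the index $n$ removed. The
first sum converges to its counterpart by (i), applied to the functions
$u_n\,\partial_i\varphi(\ell_n)$. The second does so by \eqref{cont}.
\end{proof}

\section{The Markov process}\label{process}

Both main theorems follow from the next statement, in which no process is
assumed to exist for the limit measure.

\begin{proposition}[Limits of regular families]\label{limit}
Let the log-concave measures $\gamma_n$ converge weakly to $\gamma$, and
let Assumption~\ref{norms} hold. Suppose that each $\cE^n$ has an
$M$-regular family $(\bbP^n_x)$, with $M$ independent of $n$. Then $\cE$
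has an $M$-regular family $(\bbP_x)$. Moreover
$\bbP^n_{\gamma_n}\to\bbP_\gamma$ weakly, and
\begin{equation}\label{conv}
K_n\ni x_n\to x\in K\quad\Longrightarrow\quad
\bbP^n_{x_n}\to\bbP_x\ \text{ weakly on }\Omega.
\end{equation}
\end{proposition}
\begin{proof}
{\bf Step 1: tightness of the stationary laws.}
Let $f_k(x):=\min\{1,\|x-\Pi_kx\|\}$, which is $1$-Lipschitz. For every
$T>0$,
\[
d(X,\Pi_kX)\leq e^{-T}+\sup_{t\leq T}f_k(X_t).
\]
Given $\delta>0$, we bound the supremum by the sum of the values at the
times $j\delta\leq T$, plus the largest oscillation over a time $\delta$.
Under $\bbP^n_{\gamma_n}$ each $X_{j\delta}$ has law $\gamma_n$, so (R2)
and \eqref{kolm} give
\[
\limsup_{n\to\infty}\E^n_{\gamma_n}[d(X,\Pi_kX)]
\leq e^{-T}+c_TM\delta^{1/8}+\Big(1+\frac T\delta\Big)\int f_k\,d\gamma.
\]
The right-hand side is made arbitrarily small by choosing $T$, then
$\delta$, then $k$. For fixed $k$, the laws of the finite-dimensional
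process $\Pi_kX$ under $\bbP^n_{\gamma_n}$ are tight. This follows from
(R2) and \eqref{kolm} applied to its coordinates, the tightness of
$(\gamma_n)$, and the Arzel\`a--Ascoli theorem. By (T), the sequence
$(\bbP^n_{\gamma_n})$ is tight.

\medskip\noindent
{\bf Step 2: fixed starting points.}
Let $K_n\ni x_n\to x\in K$ and $r>0$. By \eqref{balls}, for large $n$ the
laws
\[
Q_n':=\frac1{\gamma_n(B_r(x))}\int_{B_r(x)}\bbP^n_y\,d\gamma_n(y)
\]
are bounded above by a fixed multiple of $\bbP^n_{\gamma_n}$, so they are
tight. By \eqref{lip},
$\beta(\bbP^n_{x_n},Q_n')\leq M(r+\|x_n-x\|)$. Using (T) again, we see
that $(\bbP^n_{x_n})$ is tight.

Choose a countable dense subset of $K$, and for each of its points an
approximating sequence $x_n\in K_n$. By a diagonal argument there is one
subsequence along which all the corresponding laws $\bbP^n_{x_n}$
converge. The maps $x\mapsto\bbP^n_x$ are $M$-Lipschitz and $\beta$ is
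complete. Hence \eqref{conv} holds along this subsequence, for some
$M$-Lipschitz map $x\mapsto\bbP_x$ defined on all of $K$. In Steps 3 and 4
we work along this subsequence.

\medskip\noindent
{\bf Step 3: the limit is a Markov family satisfying (R1)--(R3).}
For $F\in C_b(\Omega)$, the functions $x\mapsto\E^n_x[F]$ converge
continuously to $x\mapsto\E_x[F]$. So
$\bbP^n_{\gamma_n}\to\bbP_\gamma$ by \eqref{cont}, and $X_t$ has law
$\gamma$ under $\bbP_\gamma$. The nonnegative continuous function
$x\mapsto\E_x[\min\{1,{\rm dist}(X_t,K)\}]$ therefore has integral zero
with respect to $\gamma$, and vanishes on $K$. Taking rational $t$ and
using the continuity of paths, we find that $\bbP_x$-almost every path
stays in $K$. It clearly starts at $x$.

Since $p^n_tf\to p_tf$ continuously for $f\in\Lip(H)$, Skorokhod's theorem
applied to $\bbP^n_{x_n}\to\bbP_x$ lets us pass to the limit in
\eqref{markov}. Property (R3) passes to the limit directly, and (R2) by
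Fatou's lemma. As for (R1), let $x_n\to x$ and $y_n\to y$. The given
couplings of $\bbP^n_{x_n}$ and $\bbP^n_{y_n}$ are tight, because their
marginals are. Any limit point is a coupling of $\bbP_x$ and $\bbP_y$ with
the required bound, because $\sup_t\|\omega_t-\omega_t'\|$ is lower
semicontinuous on $\Omega\times\Omega$.

\medskip\noindent
{\bf Step 4: identification of the semigroup.}
For $f\in\Lip(H)$ and $\lambda>0$ set
\[
u_n:=\int_0^\infty e^{-\lambda t}p^n_tf\,dt,\qquad
u:=\int_0^\infty e^{-\lambda t}p_tf\,dt.
\]
By \eqref{lip} these functions have Lipschitz constant at most
$M[f]/\lambda$, and $u_n\to u$ continuously by dominated convergence. Take
$v\in\Cyl(\gamma)$, and $v_n$ as in Proposition~\ref{convforms}(ii). Since
$u_n$ is the resolvent of $\cE^n$ applied to $f$,
\[
\lambda\int u_nv_n\,d\gamma_n+\cE^n(u_n,v_n)=\int fv_n\,d\gamma_n.
\]
In the limit we obtain
\[
\lambda\int uv\,d\gamma+\cE(u,v)=\int fv\,d\gamma.
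\]
By Lemma~\ref{core} this extends to all $v\in W(\gamma)$, which means that
$u=\int_0^\infty e^{-\lambda t}P_tf\,dt$ in $L^2(\gamma)$. Thus, for every
$g\in L^2(\gamma)$, the bounded continuous functions
$t\mapsto\int g\,p_tf\,d\gamma$ and $t\mapsto\int g\,P_tf\,d\gamma$ have
the same Laplace transform. They coincide, so $p_tf=P_tf$ almost
everywhere, and $(\bbP_x)$ is an $M$-regular family for $\cE$.

\medskip
The argument can be started from any subsequence, and $\cE$ has at most
one regular family. The convergences therefore hold along the whole
sequence.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main1}.}
The first assertion of (a) is Lemma~\ref{closable}. Let $\gamma_n\to\gamma$
be the measures given by Lemma~\ref{approx}. Their spaces $H_n=\Pi_nH$,
with the norm of $H$, satisfy Assumption~\ref{norms}, and their forms have
$2$-regular families by Section~\ref{smooth}. Proposition~\ref{limit}
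provides a $2$-regular family $(\bbP_x)$ for $\cE$.

The identity $p_tf=P_tf$ $\gamma$-a.e.\ extends to bounded Borel $f$ by
the monotone class theorem. Property (R3) extends too: it suffices to
approximate $f$, in $L^1$ of the sum of the laws of $X_t$ under $\bbP_x$
and $\bbP_y$, by Lipschitz functions bounded by $\sup|f|$. So $p_tf$ is a
bounded Lipschitz version of $P_tf$ for $t>0$. This proves (a) and the
existence in (b). Uniqueness holds because (b) prescribes the transition
probabilities from every point. Statement (d) follows from the symmetry of
$P_t$ and from $P_t1=1$.

The laws $\bbP_x$ were constructed on $\Omega$, and they depend
continuously on $x$ by \eqref{lip}. Finally, (R1) gives, for all
$x,\,y\in K$,
\[
\E_x[\|X_t-x\|^4]\leq8\,(2\|x-y\|)^4+8\,\E_y[\|X_t-x\|^4].
\]
Integrating in $y$ with respect to the invariant measure $\gamma$, we get
\[
\sup_{t\geq0}\E_x[\|X_t-x\|^4]\leq136\int\|y-x\|^4\,d\gamma(y)<\infty.
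\]
So the variables $\|X_t-x\|^2$ are uniformly integrable under $\bbP_x$.
They tend to $0$ almost surely as $t\downarrow0$, and (c) follows.
\qed

\noindent{\bf Proof of Theorem~\ref{main2}.}
Apply the preceding proof to $\gamma_n$, in the space $H$ with the norm
\eqref{renorm}. It shows that $(\bbP^n_x)$ is a $2$-regular family for
$\cE^n$, when (R1)--(R3) are read in that norm. Since
$\kappa^{-1}\|x\|\leq\|x\|_n\leq\kappa\|x\|$, the family is
$2\kappa^2$-regular for the norm of $H$. Proposition~\ref{limit} gives (a)
and (b). The limit is the unique regular family of $\cE$, which is the
family of Theorem~\ref{main1}.
\qed

\appendix
\section{Three classical facts on log-concave measures}

The following facts go back to Borell \cite{borell74,borell75} and
Pr\'ekopa \cite{prekopa}. We recall the short arguments.

\begin{lemma}[Moments]\label{moments}
If $\gamma$ is log-concave, then $\int\|x\|^p\,d\gamma<\infty$ for all
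$p\geq1$.
\end{lemma}
\begin{proof}
Choose $B=B_R(0)$ with $\gamma(B)\geq3/4$. For $s>1$ let
$C:=\{\|x\|>sR\}$ and $t:=(s-1)/(s+1)$. The set $(1-t)C+tB$ does not meet
$B$, so \eqref{bm} gives $\frac34\gamma(C)^{1-t}\leq\frac14$. Hence
$\gamma(\|x\|>sR)\leq3^{-(s+1)/2}$.
\end{proof}

\begin{lemma}[Weak limits]\label{closed}
A weak limit $\gamma$ of log-concave probability measures $\gamma_n$ is
log-concave.
\end{lemma}
\begin{proof}
Let $B',\,C'$ be compact subsets of the open sets $B,\,C$, and let
$B_\eps,\,C_\eps$ be their open $\eps$-neighbourhoods. For small $\eps$,
the closure $F$ of $(1-t)C_\eps+tB_\eps$ lies in $(1-t)C+tB$, and
\[
\gamma(F)\geq\limsup_{n\to\infty}\gamma_n(F)
\geq\liminf_{n\to\infty}\gamma_n(C_\eps)^{1-t}\gamma_n(B_\eps)^t
\geq\gamma(C')^{1-t}\gamma(B')^t.
\]
We conclude by the inner regularity of $\gamma$.
\end{proof}

\begin{lemma}[Smooth approximation]\label{approx}
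Every log-concave $\gamma$ is the weak limit of log-concave probability
measures $\gamma_n=e^{-V_n}dx$ on $\Pi_nH$, where $V_n$ is smooth and
convex with bounded Hessian.
\end{lemma}
\begin{proof}
Let $\xi$ have law $\gamma$, let $G_n$ be an independent standard Gaussian
vector in $\Pi_nH$, and let $\gamma_n$ be the law of $\Pi_n\xi+G_n/n$.
Since $\E[\|G_n/n\|^2]\leq1/n$, we have $\gamma_n\to\gamma$.

In finite dimension, a probability measure is log-concave if and only if
it has a log-concave density on the affine hull of its support
\cite{borell75}. This applies to the law of $\Pi_n\xi$, which inherits
\eqref{bm} from $\gamma$ by taking preimages. The density of $\gamma_n$ is
thus a marginal of a log-concave function, and is log-concave by
\cite{prekopa}. So $V_n$ is convex. Moreover, up to an additive constant,
\[
V_n(x)=\frac{n^2}2\|x\|^2
-\log\int\exp\Big(n^2\la x,\Pi_nz\ra-\frac{n^2}2\|\Pi_nz\|^2\Big)\,d\gamma(z).
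\]
The logarithm is a smooth function of $x$, and it is convex by H\"older's
inequality. Therefore $0\leq\nabla^2V_n\leq n^2I$.
\end{proof}

\end{document}
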